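\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amstext,amsfonts,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Orders of Gauss periods]{Lower bounds for the order of Gauss periods and of Kummer elements in finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Gauss period $\zeta+\zeta^{-1}$ of degree $n$ over a finite field of characteristic $p$ is known to have multiplicative order at least $\exp(c\sqrt n)$. We improve the order of magnitude of the exponent: as soon as $p$ and $n$ exceed an absolute constant,
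$$
\ord(\zeta+\zeta^{-1})\ge\exp\Big(\tfrac1{30}\sqrt{n\log\min(p,n)}\Big).
$$
We also show that, modulo a polynomial of degree $d\le p$, any $d$ distinct invertible polynomials $x+a$ generate a group with at least $(\log d)^{(1-o(1))d}$ elements. The earlier bounds for this group, which occurs in the AKS primality test, are exponential in $d$. This gives explicit elements of superexponential order in Kummer extensions of prime fields.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\F_q$ be a finite field of characteristic $p$, let $\F$ be its algebraic closure and put $K=\F(x)$. The multiplicative order of $\alpha\in\F^*$ is written $\ord(\alpha)$, and $|S|$ is the number of elements of a finite set $S$. Logarithms are natural, and the constants implied by the symbol $\ll$ are absolute.

No efficient deterministic construction of primitive elements of finite fields is known, and one therefore looks for explicit elements whose order is provably large. The classical candidates are the Gauss periods. Let $r=2n+1\ne p$ be a prime such that $q$ and $-1$ generate $(\mathbb{Z}/r\mathbb{Z})^*$, and let $\zeta\in\F$ be a primitive $r$-th root of unity. Then
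$$
\alpha=\zeta+\zeta^{-1}
$$
is called a Gauss period of degree $n$ over $\F_q$. To bound its order from below is a question of sum-product type: both summands have order only $r$, and their sum is expected to have a very large order. The computations of Gao and Vanstone (cf. \cite{GV}) show that $\alpha$ is often primitive.

The first general result is due to von zur Gathen and Shparlinski (cf. \cite{GS}), who proved $\ord(\alpha)\ge2^{\sqrt{2n}-2}$ when $q$ is a primitive root modulo $r$. By counting partitions, Ahmadi, Shparlinski and Voloch obtained in \cite{ASV}
$$
\ord(\alpha)\ge\exp\bigg(\Big(\pi\sqrt{\tfrac{2(p-1)}{3p}}+o(1)\Big)\sqrt n\bigg).
$$
Explicit bounds of the same shape for a wider class of elements are given by Popovych in \cite{Po}. In all these estimates the coefficient of $\sqrt n$ is bounded independently of $p$. In \cite{Cha} Chang proved $\ord(\alpha)\ge(\log p)^{c\log n}$, which is stronger only when $\log\log p$ is at least of the order of $\sqrt n/\log n$.

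\medskip
A companion problem comes from primality testing. Let $h\in\F_q[x]$ have degree $d$, and consider the subgroup $G$ of $(\F_q[x]/(h))^*$ generated by $d$ distinct invertible polynomials $x+a$. The argument of Agrawal, Kayal and Saxena (cf. \cite{AKS}) gives $|G|\ge\binom{2d-1}{d}=4^{(1+o(1))d}$. Voloch improved this in \cite{Vo} by means of the $abc$ theorem for polynomials, and Bernstein's refinement \cite{Be} replaces the base $4$ by $5.82\ldots$ In \cite{Che} Cheng used such groups to construct elements of exponential order in Kummer extensions.

\medskip
Apart from that of Chang, these results are proved in the same way. One lists polynomials whose residues lie in the group, and one shows that few of them can be congruent. The argument stops when their degree exceeds a fixed multiple of the degree of the modulus.

In this note we allow the ratio of the two degrees to tend to infinity. We show that congruent polynomials with their roots in a small set satisfy one common differential equation (Theorem \ref{t0}), and that such an equation has few solutions among the polynomials on our lists. This gives an unbounded gain in the exponent for Gauss periods (Theorem \ref{t1}), and superexponential bounds for the group $G$ and for Cheng's elements (Theorem \ref{t2} and Corollary \ref{c1}). For Gauss periods we obtain nothing new in very small characteristic, for instance for $p=2$.

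\section{\bf Statement of the results}

By a differential equation of type $(\ell,D)$ we mean an equation
$$
Q(f,f',\dots,f^{(\ell)})=0,
$$
where $Q\in K[Y_0,\dots,Y_\ell]$ is non zero and has total degree at most $D$. Both applications rest on the following theorem, which is proved in section \ref{s3}.

\begin{thm}\label{t0}
Let $h\in\F[x]$ have degree $d\ge1$. Let $A\ge2$, $M\ge1$ and $\ell<p$ be positive integers such that
\begin{equation}\label{hyp}
\min\Big(\frac dA,\frac13\Big)\log\ell\ge\log M+10.
\end{equation}
Let $Z\subset\F$ be a set of at most $2A$ elements, containing no root of $h$. Consider the polynomials of degree $A$ in a given residue class modulo $h$ whose roots all lie in $Z$ and have multiplicity at most $M$. They satisfy a common differential equation of type $(\ell,\ell^5)$.
\end{thm}

The method of proof is borrowed from coding theory. Cheng and Wan observed in \cite{CW} that split polynomials in a residue class correspond to Reed--Solomon codewords near a fixed word. To decode beyond the Johnson radius, Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ} interpolate with derivatives whose values are not known, and use the Taylor formula to reduce the number of conditions (see also \cite{Je} for arbitrary rates). We use their device. The harmonic sum which makes it succeed is familiar from the theory of jet differentials (cf. \cite{De}). Since we need multiple roots and an explicit dependence on $d/A$, we give a complete proof.

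\medskip
Our main result is proved in section \ref{s5}.

\begin{thm}\label{t1}
There is an absolute constant $\omega_0$ with the following property. If $\alpha$ is a Gauss period of degree $n$ over $\F_q$ and $\min(p,n)\ge\omega_0$, then
$$
\ord(\alpha)\ge\exp\Big(\frac1{30}\sqrt{n\log\min(p,n)}\Big).
$$
\end{thm}

Thus $\log\ord(\alpha)/\sqrt n$ tends to infinity with $\min(p,n)$, and $\log\ord(\alpha)$ is at least of the order of $\sqrt{n\log n}$ when $p$ exceeds a fixed power of $n$. Note that $p$ may remain fixed while $n$ grows. Our polynomials then have degree much larger than $p$, and the usual count of the solutions of a differential equation by their Taylor coefficients (cf. \cite{Ko}) is too weak. We count instead their expansions at the origin to a low order.

\medskip
The second application is treated in section \ref{s6}.

\begin{thm}\label{t2}
There is an absolute constant $d_0$ with the following property. Let $h\in\F_q[x]$ have degree $d$, where $d_0\le d\le p$. Let $S\subset\F_q$ be a set of $d$ elements with $h(-a)\ne0$ for all $a\in S$. Then the subgroup $G$ of $(\F_q[x]/(h))^*$ generated by the polynomials $x+a$, $a\in S$, satisfies
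$$
|G|\ge\Big(\frac{\log d}{8\log\log d}\Big)^d.
$$
\end{thm}

Over a prime field the condition $d\le p$ is implied by the existence of $S$. For Kummer extensions we deduce the following.

\begin{cor}\label{c1}
Let $d$ be a divisor of $p-1$ exceeding a suitable absolute constant, and let $\theta$ be a root of an irreducible binomial $x^d-b\in\F_p[x]$. Then
$$
\ord(1+\theta)\ge\Big(\frac{\log d}{9\log\log d}\Big)^d.
$$
\end{cor}

These results are asymptotic, and the numerical constants have not been optimized.

\section{\bf A differential equation for congruent polynomials}\label{s3}

We begin with a count of monomials. Fix $\ell\ge2$ and put
$$
u=\ell^4,\qquad W=\ell u.
$$
For $1\le\mu\le\ell$, let $N_\mu(X)$ be the number of tuples $(c_\mu,\dots,c_\ell)$ of non negative integers with $\sum_j jc_j\le X$. Let $\mathcal{C}$ be the set of tuples $\bc=(c_1,\dots,c_\ell)$ counted by $N_1(W)$, and put $N=|\mathcal{C}|$. The sum of the entries of a tuple $\bc$ is written $|\bc|$.

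\begin{lem}\label{l1}
For $1\le\mu\le\ell$ and $s\ge0$ we have
\begin{equation}\label{e1}
N_\mu(W+s)\le2N(\mu-1)!\,u^{1-\mu}e^{s/u}.
\end{equation}
Moreover
\begin{equation}\label{e2}
\frac1N\sum_{\bc\in\mathcal{C}}|\bc|\le u(\log\ell+2).
\end{equation}
\end{lem}

\begin{proof}
For $X\ge0$, the real simplex defined by $c_j\ge0$ and $\sum_{j=\mu}^\ell jc_j\le X$ has volume $V_\mu X^{\ell-\mu+1}$, where
$$
V_\mu=\frac{(\mu-1)!}{(\ell-\mu+1)!\,\ell!}.
$$
The unit cubes having its integer points as lower corners cover it, and they lie in the simplex with parameter $X+\ell^2$. Hence
$$
V_\mu X^{\ell-\mu+1}\le N_\mu(X)\le V_\mu(X+\ell^2)^{\ell-\mu+1}.
$$
Since $V_\mu/V_1\le(\mu-1)!\,\ell^{\mu-1}$, we get for $s\ge0$
$$
\frac{N_\mu(W+s)}N\le(\mu-1)!\,u^{1-\mu}\Big(1+\frac{s+\ell^2}W\Big)^{\ell}
\le(\mu-1)!\,u^{1-\mu}e^{1/\ell^2}e^{s/u},
$$
which gives \eqref{e1}. For $\mu=1$ this computation is valid for all $s\ge-W$.

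The number of $\bc\in\mathcal{C}$ with $c_j\ge i$ is $N_1(W-ij)$, which is $0$ if $ij>W$. The mean value of $c_j$ is therefore at most
$$
e^{1/\ell^2}\sum_{i\ge1}e^{-ij/u}\le e^{1/\ell^2}\frac uj.
$$
Summing over $j$ and using $e^{1/\ell^2}(1+\log\ell)\le2+\log\ell$, we obtain \eqref{e2}.
\end{proof}

The Hasse derivatives of a rational function $g$ are defined by $g(x+z)=\sum_jg^{[j]}(x)z^j$. Let $\mathcal{R}$ be the space of polynomials in $\F[x,Y_0,\dots,Y_\ell]$ spanned by the monomials
\begin{equation}\label{mon}
x^iY_0^bY_1^{c_1}\cdots Y_\ell^{c_\ell},\qquad i,b\ge0,\quad\bc\in\mathcal{C}.
\end{equation}
For $Q\in\mathcal{R}$ we write $Q\langle g\rangle=Q(x,g,g^{[1]},\dots,g^{[\ell]})$. The next lemma bounds the cost of forcing $Q\langle g\rangle$ to vanish at one point.

\begin{lem}\label{l2}
Let $a\in\F$, let $y\in K$ be regular at $a$, and let $J\ge1$ and $1\le\mu\le\ell/2$ be integers. There are at most
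$$
4Nu^2(\mu-1)!\,\Big(\frac{4e^{J/u}}\ell\Big)^\mu
$$
homogeneous linear conditions on $Q\in\mathcal{R}$ which imply the following: if $g\in\F[x]$ and $g-y$ vanishes to order at least $\mu$ at $a$, then $Q\langle g\rangle$ vanishes to order at least $\mu J$ at $a$.
\end{lem}

\begin{proof}
Put $T=x-a$ and
$$
E_i=\sum_{j=i}^\ell\binom ji(-T)^{j-i}Y_j-y^{[i]}(a),\qquad0\le i<\mu.
$$
This system is unitriangular in $Y_0,\dots,Y_{\mu-1}$. So $Q$ has a unique expansion in the monomials
\begin{equation}\label{mon2}
T^sE_0^{b_0}\cdots E_{\mu-1}^{b_{\mu-1}}Y_\mu^{c_\mu}\cdots Y_\ell^{c_\ell}.
\end{equation}
Give $T$, $E_i$ and $Y_j$ the weights $-1$, $i$ and $j$. By downward induction on $i<\mu$, the expansion of $Y_i$ contains only monomials of weight at most $i$. The expansion of $x$ has weight at most $0$. Hence every monomial \eqref{mon2} occurring in $Q$ has weight at most $W$, and in particular $\sum_{j\ge\mu}jc_j\le W+s$.

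Our conditions are that the coefficient of \eqref{mon2} vanishes whenever $s+\ell|\bb|/2<\mu J$. Let $g$ be as in the statement. For $i<\mu$ the Taylor formula gives
$$
y^{[i]}(a)=g^{[i]}(a)=\sum_{j\ge i}\binom ji(-T)^{j-i}g^{[j]}(x).
$$
Thus, after the substitution $Y_j=g^{[j]}$, the polynomial $E_i$ is divisible by $T^{\ell+1-i}$. Since $\ell+1-i\ge\ell/2$, each remaining monomial of $Q$ becomes divisible by $T^{\mu J}$.

It remains to count the conditions. We use \eqref{e1} and the inequality $1-e^{-z}\ge z/2$ for $0\le z\le1$. For a given $\bb$, their number is at most
$$
\sum_{0\le s<\mu J-\ell|\bb|/2}N_\mu(W+s)\le4N(\mu-1)!\,u^{2-\mu}e^{\mu J/u}e^{-\ell|\bb|/(2u)}.
$$
Finally $\sum_{\bb}e^{-\ell|\bb|/(2u)}=(1-e^{-\ell/(2u)})^{-\mu}\le(4u/\ell)^\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t0}]
Let $\rho$ be the representative of the residue class with $\deg\rho<d$, and put
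$$
y=-\rho/h,\qquad k=\max(A-d,\lceil A/2\rceil).
$$
Each polynomial $f$ of the statement can be written $f=\rho+hg$ with $\deg g\le k$, and then $g-y=f/h$. We have $A\le2k$ and $|Z|\le4k$. Since $A-k=\min(d,\lfloor A/2\rfloor)$, the assumption \eqref{hyp} gives
\begin{equation}\label{e3}
\Big(1-\frac kA\Big)\log\ell\ge\log M+10.
\end{equation}
In particular $M\le\ell/2$. We choose
$$
J=\lfloor u(\log\ell-\log M-6)\rfloor.
$$
By \eqref{e3},
\begin{equation}\label{e4}
J\ge u(\log\ell-\log M-7)\ge\frac kA\,u(\log\ell+3).
\end{equation}

We look for $Q$ in the span of those monomials \eqref{mon} for which
\begin{equation}\label{e5}
i+k(b+|\bc|)<JA.
\end{equation}
For $\bc\in\mathcal{C}$ put $\tau=\max(0,JA/k-|\bc|)$. The number of admissible pairs $(i,b)$ is
$$
\sum_{0\le b<\tau}k(\tau-b)\ge\frac{k\tau^2}2.
$$
By \eqref{e2} and \eqref{e4} the mean value of $\tau$ on $\mathcal{C}$ is at least $u$. By the Cauchy--Schwarz inequality, there are thus at least $kNu^2/2$ unknown coefficients.

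We impose the conditions of Lemma \ref{l2} for every $a\in Z$ and every $1\le\mu\le M$. Since $(\mu-1)!\le M^\mu$ and
$$
\frac{4e^{J/u}}\ell\le\frac4{e^6M}<\frac1{100M},
$$
their total number is at most
$$
4k\cdot4Nu^2\sum_{\mu\ge1}100^{-\mu}<\frac{kNu^2}2.
$$
Hence there is a solution $Q\ne0$.

For $f=\rho+hg$ as above, $Q\langle g\rangle$ has degree less than $JA$ by \eqref{e5}. A root of $f$ of multiplicity $\mu$ is a zero of $Q\langle g\rangle$ of order at least $\mu J$, and these orders add up to at least $JA$. Therefore $Q\langle g\rangle=0$.

The degree of $Q$ in $Y_0,\dots,Y_\ell$ is less than $JA/k\le2u\log\ell\le\ell^5$. As $\ell<p$, the Leibniz rule shows that $(g,g^{[1]},\dots,g^{[\ell]})$ is obtained from $(f,f',\dots,f^{(\ell)})$ by an invertible affine substitution over $K$, depending only on $h$ and $\rho$. This turns $Q$ into the required equation.
\end{proof}

\section{\bf Polynomial functions on the set of solutions}\label{s4}

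Let $\cF$ be a finite set of non zero polynomials, and write $\phi_f=f'/f$. For integers $s,t\ge1$, let $\cV_{s,t}(\cF)$ be the $K$-vector space of all functions $\cF\to K$ of the form
$$
f\mapsto R\big(\phi_f,\phi_f',\dots,\phi_f^{(s-1)}\big),
$$
where $R$ is a polynomial over $K$ of total degree at most $t$. A differential equation makes this space small. We will then bound $|\cF|$ by showing that, for suitable $s$ and $t$, the space contains every function on $\cF$. The first step below is the classical reduction to a non vanishing separant, as in \cite{Ko}.

\begin{lem}\label{l3}
If the elements of $\cF$ satisfy a common differential equation of type $(\ell,D)$ with $1\le D<p$, then
$$
\dim_K\cV_{s,t}(\cF)\le(3stD)^{\ell+2}.
$$
\end{lem}

\begin{proof}
Here we write $R[f]=R(f,f',\dots,f^{(\ell)})$. Let $Q_0$ define the equation. As long as $Q_i\notin K$, let $Q_{i+1}$ be its partial derivative with respect to the variable of largest index occurring in it. Since $D<p$, none of these polynomials is zero, and we reach an element of $K^*$ in at most $D$ steps. For each $f\in\cF$ there is thus an $i$ with $Q_i[f]=0$ and $Q_{i+1}[f]\ne0$. This divides $\cF$ into at most $D$ classes.

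Fix one class. Put $P=Q_i$, let $Y_j$ be its last variable, and let $P_1=\partial P/\partial Y_j$. For $R\in K[Y_0,\dots,Y_j]$ set
$$
R^\circ=\frac{\partial R}{\partial x}+\sum_{v<j}Y_{v+1}\frac{\partial R}{\partial Y_v},
\qquad
R^*=P_1R^\circ-P^\circ\frac{\partial R}{\partial Y_j}.
$$
Then $R^*\in K[Y_0,\dots,Y_j]$ and $\deg R^*\le\deg R+D-1$. Differentiating $P[f]=0$ gives $P_1[f]f^{(j+1)}=-P^\circ[f]$. Consequently
$$
(R[f])'=R^*[f]/P_1[f]
$$
for all $f$ in the class.

Let $U=Y_0P_1$, so that $\deg U\le D$ and $U[f]\ne0$. Define
$$
R_1=UY_0^*,\qquad R_{v+1}=Y_0\big(UR_v^*-2vR_vU^*\big).
$$
By induction on $v\ge1$,
$$
\phi_f^{(v-1)}=\frac{R_v[f]}{U[f]^{2v}},\qquad\deg R_v\le2vD.
$$
On the class, every element of $\cV_{s,t}(\cF)$ is therefore of the form $R[f]/U[f]^{2st}$ with $\deg R\le2stD$. These functions span a space of dimension at most $(2stD+1)^{\ell+1}$. Summing over the classes gives the lemma.
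\end{proof}

\section{\bf Gauss periods -- Proof of Theorem \ref{t1}}\label{s5}

In this section $p$ is odd. For $m\ge2$, let $I$ be the set of odd integers $1\le j\le m$ not divisible by $p$. With $\Phi_j$ denoting the $j$-th cyclotomic polynomial, we put
$$
f_S=\prod_{j\in S}\Phi_{2j}\in\F_p[x],\qquad S\subset I.
$$
The roots of $\Phi_{2j}$ are the elements of order $2j$ in $\F^*$. So the $f_S$ are distinct squarefree polynomials of degree at most $m^2$, and $f_S(0)=1$. For $j\in I$ we have $1+x^j=\prod_{e\mid j}\Phi_{2e}$. By M\"obius inversion,
\begin{equation}\label{e6}
\Phi_{2j}=(1+x^j)\prod_{e\mid j,\ e<j}(1+x^e)^{b_{j,e}}
\end{equation}
with integers $b_{j,e}$, and all these $e$ belong to $I$.

Although $f_S$ may have degree of the order of $m^2$, it is determined by its expansion at the origin to order $m$. The next lemma exploits this. Its first case is in the spirit of Oesterl\'e's bound for the reduction of a variety modulo prime powers (cf. \cite{Oe}).

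\begin{lem}\label{l4}
Let $\cF$ be a non empty set of polynomials $f_S$ satisfying a common differential equation of type $(\ell,D)$, with $\ell\ge1$ and $1\le D<p$. Then
$$
\log|\cF|\ll\ell\Big(\frac{m\log p}p+\log(Dm)\Big).
$$
\end{lem}

\begin{proof}
Write
$$
x\phi_f=\sum_{v\ge0}\psi_v(f)x^v\in\F_p[[x]].
$$
We first check that $\psi_0(f),\dots,\psi_m(f)$ determine $f\in\cF$. Let $S\ne S'$. By \eqref{e6}, $f_S/f_{S'}=\prod_{e\in I}(1+x^e)^{b_e}$, where $b_e=\pm1$ for the largest $e$ in the symmetric difference of $S$ and $S'$. If $e$ is the least index with $p\nmid b_e$, then $x\phi_{f_S}-x\phi_{f_{S'}}$ begins with the non zero term $eb_ex^e$, and $e\le m$.

Put $s=\min(p,m+1)$. For $0\le i<s$, let $L_i\in\F_p[X]$ be the polynomial of degree less than $s$ which equals $1$ at $i$ and $0$ at the other points of $\{0,\dots,s-1\}$. Define
$$
z_i(f)=x^{-i}L_i\Big(x\frac d{dx}\Big)(x\phi_f)=\sum_{v\ge i}L_i(v)\psi_v(f)x^{v-i}.
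$$
Then $z_i\in\cV_{s,1}(\cF)$.

For each $f_0\in\cF$ we will construct a function $\chi_{f_0}\in\cV_{s,t}(\cF)$ with values in $K\cap\F_p[[x]]$, such that $\chi_{f_0}(f)$ has a non zero constant term if and only if $f=f_0$. The matrix $(\chi_{f_0}(f))$ is then invertible modulo $x$, hence over $K$. Lemma \ref{l3} then gives
\begin{equation}\label{e7}
|\cF|\le(3stD)^{\ell+2}.
\end{equation}

\medskip\noindent
1) Assume $p\le m$. Then $s=p$, each $z_i(f)$ lies in $\F_p[[x^p]]$, and $x\phi_f=\sum_{i<p}x^iz_i(f)$. The map
$$
\delta(z)=\frac{z-z^p}{x^p}
$$
sends $\F_p[[x^p]]$ into itself. If $z$ has order exactly $j\ge1$ in the variable $x^p$, then $\delta(z)$ has order exactly $j-1$. Put $\nu=\lceil(m+1)/p\rceil$ and
$$
\chi_{f_0}(f)=\prod_{i=0}^{p-1}\prod_{j=0}^{\nu-1}\Big(1-\big(\delta^j(z_i(f)-z_i(f_0))\big)^{p-1}\Big),
$$
where $\delta^j$ is the $j$-th iterate. Plainly $\chi_{f_0}(f_0)=1$. If $f\ne f_0$, some difference $z_i(f)-z_i(f_0)$ has order $j<\nu$ in $x^p$. Its image under $\delta^j$ has constant term in $\F_p^*$, so the corresponding factor has constant term $0$.

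Since $\delta^j$ is a polynomial of degree $p^j$ over $K$, we may take $t=p^{\nu+1}$. As $\nu\le2m/p$, the result follows from \eqref{e7}.

\medskip\noindent
2) Assume $p>m$. Then $s=m+1$ and the constant term of $z_i(f)$ is $\psi_i(f)$. If $f_S$ is viewed in $\mathbb{Z}[x]$, the coefficient of $x^i$ in $xf_S'/f_S$, for $i\ge1$, is the integer $-\sum_\xi\xi^{-i}$, where $\xi$ runs over its complex roots. These have modulus $1$. Hence every $\psi_i(f)$ lies in the image $\Sigma$ of $[-m^2,m^2]\cap\mathbb{Z}$ in $\F_p$. The function
$$
\chi_{f_0}(f)=\prod_{i=0}^m\ \prod_{\sigma\in\Sigma\setminus\{\psi_i(f_0)\}}\big(z_i(f)-\sigma\big)
$$
has the required property with $t=2m^2(m+1)$, and we conclude again by \eqref{e7}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Put $\omega=\min(p,n)$. The symbol $o(\cdot)$ refers to $\omega\to\infty$, uniformly in the other parameters. We choose
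$$
\ell=\lfloor\omega^{1/6}\rfloor,\qquad m=\Big\lfloor\sqrt{\tfrac1{10}n\log\ell}\Big\rfloor.
$$
For $\omega$ large enough we have $\log\ell\ge30$, $\ell^5<\omega$, $\sqrt n\le m<r$ and
$$
|I|\ge\frac m2-\frac mp\ge\frac{2m}5.
$$

Let $G$ be the group generated by $\zeta$ and $\alpha$, so that $|G|\le r\ord(\alpha)$. Each integer $e$ not divisible by $r$ is congruent to some $\pm2q^i$ modulo $r$, and then
$$
1+\zeta^e=\zeta^{\pm q^i}\alpha^{q^i}\in G.
$$
By \eqref{e6}, $f_S(\zeta)\in G$ for all $S\subset I$.

Let $Z$ be the set of roots of $f_I$, so that $|I|\le|Z|\le m^2$. Since $\deg f_S+\deg f_{I\setminus S}=|Z|$, at least half of the $f_S$ have degree at least $|Z|/2$. By the pigeonhole principle, there is a set $\cF$ of polynomials $f_S$ with the same degree $A\in[|Z|/2,|Z|]$ and the same value at $\zeta$, such that
\begin{equation}\label{e8}
|\cF|\ge\frac{2^{|I|-1}}{m^2|G|}.
\end{equation}
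These polynomials are congruent modulo the minimal polynomial $h$ of $\zeta$ over $\F_q$. Its degree $d$ is the order of $q$ modulo $r$, hence $d\ge n$. Its roots have odd order, so none of them lies in $Z$. Moreover
$$
\frac dA\log\ell\ge\frac{n\log\ell}{m^2}\ge10,
$$
so \eqref{hyp} holds with $M=1$. By Theorem \ref{t0} and Lemma \ref{l4} with $D=\ell^5\le m^2$,
$$
\log|\cF|\ll m\,\frac{\log p}{p^{5/6}}+m^{1/3}\log m=o(m).
$$
As $\log r=o(m)$, we deduce from \eqref{e8} that
$$
\log\ord(\alpha)\ge\Big(\frac{2\log2}5-o(1)\Big)m
=\Big(\frac{2\log2}{5\sqrt{60}}-o(1)\Big)\sqrt{n\log\omega}.
$$
The last constant is $0.0357\ldots>1/30$.
\end{proof}

\begin{rem}
The characteristic limits the argument through Lemmas \ref{l3} and \ref{l4}, which require the order and the degree of the equation to be small compared with $p$. We do not know how to prove that $\log\ord(\alpha)/\sqrt n\to\infty$ for one fixed prime $p$.
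\end{rem}

\section{\bf Groups generated by linear polynomials}\label{s6}

For products of linear polynomials, the exponents can be read directly from the logarithmic derivative.

\begin{lem}\label{l5}
Let $S\subset\F$ have $s$ elements, where $1\le s\le p$, and let $1\le M,D<p$. A differential equation of type $(\ell,D)$ has at most $(3s^2MD)^{\ell+2}$ solutions of the form
\begin{equation}\label{e9}
f=\prod_{a\in S}(x+a)^{n_a},\qquad0\le n_a\le M.
\end{equation}
\end{lem}

\begin{proof}
Let $\cF$ be the set of these solutions. For $0\le i<s$ we have $i!\ne0$ in $\F$ and
$$
\phi_f^{(i)}=(-1)^ii!\sum_{a\in S}\frac{n_a}{(x+a)^{i+1}}.
$$
This Vandermonde system is invertible over $K$. So each function $f\mapsto n_a\bmod p$ belongs to $\cV_{s,1}(\cF)$. Since $M<p$, Lagrange interpolation on the grid $\{0,\dots,M\}^S$ shows that $\cV_{s,sM}(\cF)$ contains every function $\cF\to K$. Lemma \ref{l3} gives the bound.
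\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We choose
$$
\ell=\lfloor d^{1/6}\rfloor,\qquad M=\Big\lfloor\frac{\log d}{7\log\log d}\Big\rfloor.
$$
For $d$ large enough, $3\le M<p$, $\ell^5<d\le p$ and
\begin{equation}\label{e10}
M(\log M+10)\le\log\ell.
\end{equation}
The $(M+1)^d$ polynomials \eqref{e9} have their residues in $G$. By the symmetry $n_a\mapsto M-n_a$, at least half of them have degree at least $Md/2$. Hence there is a set $\cF$ of such polynomials with the same degree $A\in[Md/2,Md]$ and the same residue modulo $h$, such that
$$
|\cF|\ge\frac{(M+1)^d}{2Md\,|G|}.
$$
We take $Z=-S$. Then $|Z|=d\le2A$ and $\min(d/A,1/3)\ge1/M$, so \eqref{hyp} follows from \eqref{e10}. Theorem \ref{t0} and Lemma \ref{l5} give
$$
|\cF|\le(3d^2M\ell^5)^{\ell+2}=e^{o(d)}
$$
as $d\to\infty$. Therefore
$$
|G|\ge e^{-o(d)}\Big(\frac{\log d}{7\log\log d}\Big)^d,
$$
which implies the theorem.
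\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Let $S\subset\F_p^*$ be the group of $d$-th roots of unity. The conjugates of $\theta$ are the elements $\eta\theta$, $\eta\in S$. Thus each $1+\eta\theta$ is a conjugate of $1+\theta$, hence a power of it. It follows that the elements $\theta+\eta^{-1}=\eta^{-1}(1+\eta\theta)$ lie in a group of order at most $d\ord(1+\theta)$. It remains to apply Theorem \ref{t2} with $h=x^d-b$.
\end{proof}

\begin{rem}
The logarithmic dependence on $\ell$ in \eqref{hyp} is best possible, up to the value of the constant. Let $p$ be large and take $Z=\F_p$, $M=1$, $A=(p+1)/2$ and $\ell=\lfloor p^{1/6}\rfloor$. Let $h\in\F_p[x]$ be irreducible of degree $d=\lfloor p/(10\log p)\rfloor$. Then $(d/A)\log\ell$ tends to $1/30$. Some residue class modulo $h$ contains at least $\binom pAp^{-d}>e^{p/2}$ monic divisors of $x^p-x$ of degree $A$. By Lemma \ref{l5} they satisfy no common equation of type $(\ell,\ell^5)$. A gain of a power of $n$ in the exponent of Theorem \ref{t1} along these lines would therefore have to use more about the polynomials $f_S$ than Theorem \ref{t0} does.
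\end{rem}

\end{document}
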